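\documentclass{amsart}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\hat{\nabla}}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Product affine hyperspheres]
{A short proof of the classification of product affine hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Hu, Moruz and Vrancken classified the locally strongly convex
affine hyperspheres whose affine metric is locally a product of two
metrics of constant sectional curvature. We give a short proof of their
theorem that starts from the structure equations and uses no other
classification result. A trace identity shows that the difference tensor
is parallel, and a matrix exponential then gives the equation of the
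hypersphere. The proof applies to any number of factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

This paper is concerned with locally strongly convex affine hyperspheres
in $\R^{n+1}$. These are the hypersurfaces whose affine (Blaschke) metric
$h$ is positive definite and whose affine shape operator is $H\,{\rm id}$
for a constant $H$, the affine mean curvature. The hyperbolic ones, those
with $H<0$, exist in great abundance \cite{CY,LSZH}, and Calabi \cite{Ca}
showed how to compose two of them into a third.

One way to single out explicit examples is to prescribe the metric.
Vrancken, Li and Simon \cite{VLS} proved that constant sectional curvature
occurs only for hyperquadrics and for $x_1\cdots x_{n+1}=1$. Write $M^m(c)$
for an $m$-dimensional Riemannian manifold of constant sectional curvature
$c$. Cheng, Hu, Moruz and Vrancken \cite{CHMV} took up the next question:

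\vskip 1mm
{\it Which locally strongly convex affine hyperspheres have an affine
metric that is locally that of a product
$M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$?}
\vskip 1mm

\noindent Their answer consists of two theorems. All manifolds are taken to
be connected.

\begin{them}[\cite{CHMV}]\label{thm:1.1}
Suppose that the affine metric of a locally strongly convex affine
hypersphere $x:M^n\to\R^{n+1}$ is locally that of
$M_1^{n_1}(c_1)\times M_2^{n_2}(c_2)$, where $n_1,n_2\ge2$. Then
$c_1c_2=0$. Number the factors so that $c_1=0$.
\begin{enumerate}
\item[(i)] If $c_2=0$, then $x$ is locally affinely equivalent to the
paraboloid $x_{n+1}=\frac12(x_1^2+\cdots+x_n^2)$ or to
$x_1x_2\cdots x_{n+1}=1$.
\item[(ii)] If $c_2\ne0$, then $c_2<0$ and $x$ is locally affinely
equivalent to
$$
(x_1\cdots x_{n_1})^2(x_{n+1}^2-x_{n_1+1}^2-\cdots-x_n^2)^{n_2+1}=1.
$$
\end{enumerate}
\end{them}

\begin{them}[\cite{CHMV}]\label{thm:1.2}
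Suppose that the affine metric of a locally strongly convex affine
hypersphere $x:M^n\to\R^{n+1}$, $n\ge3$, is locally that of
$\R\times\tilde M^{n-1}(c)$, where $c\ne0$. Then $c<0$ and $x$ is locally
affinely equivalent to
$$
x_1^2(x_{n+1}^2-x_2^2-\cdots-x_n^2)^n=1.
$$
\end{them}

The proof in \cite{CHMV} constructs a frame adapted to the difference
tensor $K$ by induction. Each step maximizes the cubic form on a sphere,
excludes unwanted eigenvalues, and extends the maximizing vector by the
implicit function theorem. A second induction shows that the frame is
parallel, and a third applies a decomposition theorem from \cite{HLSV}. The
flat case is quoted from \cite{VLS}.

We give a proof that needs no adapted frame, no induction, and neither of
these two results. It treats the flat and the curved factors together, and
it makes no difference how many factors there are. We therefore prove the
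following statement, which contains both theorems. Here $\hn$ is the
Levi-Civita connection of $h$.

\begin{them}\label{thm:1.3}
Suppose that the affine metric of a locally strongly convex affine
hypersphere $x:M^n\to\R^{n+1}$, $n\ge2$, is locally that of
\begin{equation}\label{eqn:1.1}
\R^k\times N_1^{m_1}(c_1)\times\cdots\times N_r^{m_r}(c_r),
\qquad k,r\ge0,\quad m_a\ge2,\quad c_a\ne0.
\end{equation}
Then $\hn K=0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $K=0$, the metric has constant curvature $H$, and $x(M^n)$ lies
on a hyperquadric, which is a paraboloid if $H=0$.
\item[(ii)] $H<0$, $k\ge\max\{1,r-1\}$, $c_a=\frac{n+1}{m_a+1}H$ for
$1\le a\le r$, and $x$ is locally affinely equivalent to
\begin{equation}\label{eqn:1.2}
(x_1\cdots x_s)^2\prod_{a=1}^r
\big(y_{a,0}^2-y_{a,1}^2-\cdots-y_{a,m_a}^2\big)^{m_a+1}=1,
\end{equation}
where $s=k+1-r$ and the $x_i$ and $y_{a,j}$ are the coordinates of
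$\R^{n+1}$.
\end{enumerate}
\end{them}

The hypersurface \eqref{eqn:1.2} is the Calabi composition of $s$ points
and $r$ hyperboloids. The case of a single factor gives back the theorem of
Vrancken, Li and Simon.

\begin{cor}[\cite{VLS}]\label{cor:1.1}
A locally strongly convex affine hypersphere of constant sectional
curvature is locally affinely equivalent to a hyperquadric or to
$x_1\cdots x_{n+1}=1$.
\end{cor}

\begin{rem}\label{rem:1.1}
Several ingredients have antecedents. The statement of Lemma \ref{lm:3.1}
is not new: results of this form are due to Opozda, see \cite{Op1} and
\cite[Theorem 4.16 and what follows it]{Op2}. We obtain it from a single
sum of squares. For two factors, the mixed components of $K$ in Lemma
\ref{lm:3.2} were found in \cite{CHMV} by the cyclic-sum technique of
\cite{ALVW}. The vectors $\eta_a$ of that lemma and the bound $k\ge r-1$
also occur in X.~Li's characterization of Calabi compositions \cite{Li},
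where the block form of $K$ is a hypothesis. The operators $L_X$ of Section
\ref{sect:2} are, up to normalization, the multiplication operators in the
Jordan-algebraic approach to parallel cubic forms of Hildebrand \cite{Hi}
and Kobayashi \cite{Ko}, where exponentiating them is a standard device. We
use no Jordan theory, nor the classification of parallel cubic forms in
\cite{HLV}. Finally, Moriani, Rungi and Trebeschi \cite{MRT} have shown that
a complete hyperbolic affine hypersphere with degenerate Ricci tensor is a
Calabi composition. Their theorem is global, whereas everything here is
local.
\end{rem}

Section \ref{sect:2} collects the structure equations. In Section
\ref{sect:3} we show that $K$ is parallel and determine its components along
the curved factors. In Section \ref{sect:4} we integrate the structure
equations and deduce the results stated above.

\section{Preliminaries}\label{sect:2}

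The facts recalled here can be found in \cite{LSZH,NS}. Let
$x:M^n\to\R^{n+1}$ be a locally strongly convex affine hypersphere with
affine normal $\xi$, and let $D$ be the flat connection of $\R^{n+1}$. We
identify a tangent vector $X$ with $x_*X$. Then
\begin{equation}\label{eqn:2.1}
D_XY=\hn_XY+K_XY+h(X,Y)\xi,\qquad D_X\xi=-HX.
\end{equation}
The form $C(X,Y,Z):=h(K_XY,Z)$ is totally symmetric, and $\tr K_X=0$ by
apolarity. The Codazzi equation says that $\hn C$ is totally symmetric in
its four arguments. By apolarity, $\hn C$ is also trace-free. With the
notation $(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y$, the Gauss equation and its
contraction are
\begin{gather}
\hat R(X,Y)=H\,X\wedge Y-[K_X,K_Y],\label{eqn:2.2}\\
{\rm Ric}(X,X)=(n-1)H|X|^2+|K_X|^2.\label{eqn:2.3}
\end{gather}
Norms of operators and tensors are Hilbert--Schmidt norms.

At each point $p$ we have $\R^{n+1}=T_pM\oplus\R\xi$. Extend $\hn$ to the
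trivial bundle $M\times\R^{n+1}$ by setting $\hn\xi=0$, so that
$\hat R(X,Y)\xi=0$. Then \eqref{eqn:2.1} reads $D=\hn+L$, where $L_X$ is the
endomorphism of $\R^{n+1}$ given by
\begin{equation}\label{eqn:2.4}
L_XY=K_XY+h(X,Y)\xi,\qquad L_X\xi=-HX.
\end{equation}
Apolarity and the Gauss equation become
\begin{equation}\label{eqn:2.5}
\tr L_X=0,\qquad [L_X,L_Y]=-\hat R(X,Y).
\end{equation}

From now on we work on an open set on which $h$ is the product metric
\eqref{eqn:1.1}. There $TM=V_0\oplus V_1\oplus\cdots\oplus V_r$ is an
orthogonal sum of parallel distributions, with $V_0$ tangent to $\R^k$ and
$V_a$ tangent to $N_a$. If $X_a$ denotes the $V_a$-component of $X$, then
\begin{equation}\label{eqn:2.6}
\hat R(X,Y)=\sum_{a=1}^r c_a\,X_a\wedge Y_a.
\end{equation}
We put $c_0=0$, and write $V_a^\perp$ for the orthogonal complement of $V_a$
in $TM$.

\section{Lemmas on the Difference Tensor}\label{sect:3}

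The first lemma concerns an arbitrary Riemannian manifold. We shall apply it
to each factor of \eqref{eqn:1.1}.

\begin{lem}\label{lm:3.1}
Let $K$ be a $(1,2)$-tensor field on a Riemannian manifold $(N,h)$. Assume
that $C(X,Y,Z)=h(K_XY,Z)$ is totally symmetric, and that $\hn C$ is totally
symmetric and trace-free. If $[K_X,K_Y]=-\kappa\,X\wedge Y$ for all $X,Y$,
with a constant $\kappa>0$, then $\hn K=0$.
\end{lem}

\begin{proof}
Take any orthonormal basis $\{e_i\}$ at a point, and consider the
self-adjoint operators $K_i=K_{e_i}$ and
$A_{li}=(\hn_{e_l}K)_{e_i}=A_{il}$. Differentiating the commutator relation
gives
\begin{equation}\label{eqn:3.1}
[A_{li},K_j]=[A_{lj},K_i].
\end{equation}
In particular $\sum_j[A_{jl},K_j]=\sum_j[A_{jj},K_l]=0$. So the middle term
of the Jacobi identity
$$
[[A_{li},K_j],A_{lj}]+[[K_j,A_{lj}],A_{li}]+[[A_{lj},A_{li}],K_j]=0
$$
disappears on summing over $j$. Multiply by $K_i$, sum over all indices, and
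take the trace. Since $\tr([P,Q]S)=\tr(P[Q,S])$, we get
$$
\sum_{l,i,j}\tr\big([A_{li},K_j][A_{lj},K_i]\big)
+\sum_{l,i,j}\tr\big([A_{lj},A_{li}][K_j,K_i]\big)=0.
$$
The commutators are skew-adjoint, so by \eqref{eqn:3.1} the first sum is
$-\sum|[A_{li},K_j]|^2$. For skew-adjoint $S$ we have
$\tr(S\circ(X\wedge Y))=2h(SX,Y)$, so the second sum is
$$
-2\kappa\sum_{l,i,j}\big(h(A_{li}e_j,A_{lj}e_i)-h(A_{lj}e_j,A_{li}e_i)\big)
=-2\kappa|\hn K|^2,
$$
because $A_{li}e_j=A_{lj}e_i$ and $\sum_iA_{li}e_i=0$. Hence
$$
\sum_{l,i,j}\big|[A_{li},K_j]\big|^2+2\kappa|\hn K|^2=0.\qedhere
$$
\end{proof}

We return to the hypersphere. For $X,X'\in V_a$, let $K^a_XX'$ be the
$V_a$-component of $K_XX'$. The next lemma describes all the other
components.

\begin{lem}\label{lm:3.2}
There are smooth sections $\eta_1,\ldots,\eta_r$ of $V_0$ such that
\begin{equation}\label{eqn:3.2}
K_YX=h(\eta_a,Y)X,\qquad X\in V_a,\quad Y\in V_a^\perp,\quad 1\le a\le r.
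\end{equation}
Put $\eta_0=0$ and $\kappa_a=c_a-H+|\eta_a|^2$. Then for $0\le a\le r$ and
$X,X'\in V_a$,
\begin{gather}
K_XX'=K^a_XX'+h(X,X')\eta_a,\label{eqn:3.3}\\
[K^a_X,K^a_{X'}]=-\kappa_a\,X\wedge X'\quad\text{on }V_a.\label{eqn:3.4}
\end{gather}
\end{lem}

\begin{proof}
Let $a\ge1$, let $X,X'\in V_a$ be orthonormal, and let $Y\in V_a^\perp$. By
\eqref{eqn:2.5} and \eqref{eqn:2.6}, $L_Y$ commutes with $L_X$ and $L_{X'}$,
hence with $[L_X,L_{X'}]=-c_aX\wedge X'$. As $L_Y=K_Y$ on $V_a$ and
$c_a\ne0$,
$$
K_YX=K_Y(X\wedge X')X'=(X\wedge X')K_YX'=C(Y,X',X')X-C(Y,X',X)X'.
$$
The inner product with $X'$ gives $C(Y,X,X')=0$. So every nonzero vector of
$V_a$ is an eigenvector of $K_Y$, and $K_Y$ is a scalar on $V_a$. This
scalar is linear in $Y$, which gives \eqref{eqn:3.2} with a smooth section
$\eta_a$ of $V_a^\perp$. If $Y\in V_b$ with $b\ne0,a$, then
$K_YX=K_XY\in V_a\cap V_b=0$. Thus $\eta_a$ lies in $V_0$.

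By the symmetry of $C$, \eqref{eqn:3.2} implies \eqref{eqn:3.3} for $a\ge1$.
It also gives $C(V_b,V_0,V_0)=0$ for $b\ge1$, which is \eqref{eqn:3.3} for
$a=0$. For every $a$ and $X\in V_a$ we have $K_X\eta_a=|\eta_a|^2X$. Hence
the $V_a$-component of $[K_X,K_{X'}]|_{V_a}$ is
$[K^a_X,K^a_{X'}]+|\eta_a|^2X\wedge X'$. By \eqref{eqn:2.2} it equals
$(H-c_a)X\wedge X'$, and \eqref{eqn:3.4} follows.
\end{proof}

The signs of the $\kappa_a$ are easy to find. For $a\ge1$, \eqref{eqn:3.2}
gives $\tr K^a_X=\tr K_X=0$, and contracting \eqref{eqn:3.4} yields
\begin{equation}\label{eqn:3.5}
|K^a|^2=m_a(m_a-1)\kappa_a.
\end{equation}
For $a=0$ we have $\kappa_0=-H$, and \eqref{eqn:2.3} yields
\begin{equation}\label{eqn:3.6}
|K_Y|^2=-(n-1)H|Y|^2,\qquad Y\in V_0.
\end{equation}
So for each $a\ge0$, {\it either $\kappa_a>0$ or $K^a=0$}.

\begin{lem}\label{lm:3.3}
The difference tensor is parallel.
\end{lem}

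\begin{proof}
Let $a\ge1$, $X\in V_a$ and $Y\in V_a^\perp$. Since $V_a$ is parallel,
differentiating \eqref{eqn:3.2} gives, for every $Z$,
\begin{equation}\label{eqn:3.7}
(\hn_ZK)_YX=h(\hn_Z\eta_a,Y)X.
\end{equation}
If $Z\in V_a$ is nonzero, the Codazzi equation gives
$h(\hn_Z\eta_a,Y)X=h(\hn_X\eta_a,Y)Z$. Choosing $X$ independent of $Z$, we
get $h(\hn_Z\eta_a,Y)=0$. If $Z\in V_a^\perp$, take $|X|=1$. By the symmetry
of $\hn C$ and the case just treated,
$$
h(\hn_Z\eta_a,Y)=h((\hn_ZK)_YX,X)=h((\hn_XK)_YX,Z)=0.
$$
Thus $\hn\eta_a=0$, and all the $\kappa_a$ are constant. Moreover, by
\eqref{eqn:3.7}, $\hn C$ vanishes whenever two of its arguments lie in
different summands of $V_0\oplus\cdots\oplus V_r$.

It follows that the restriction of $\hn C$ to each $V_a$, $a\ge0$, is
trace-free. The leaves of $V_a$ are totally geodesic, so on a leaf this
restriction is the covariant derivative of the cubic form of $K^a$. It
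vanishes by \eqref{eqn:3.4} and Lemma \ref{lm:3.1} if $\kappa_a>0$, and
because $K^a=0$ otherwise.
\end{proof}

\begin{lem}\label{lm:3.4}
We have $K^a=0$ for $1\le a\le r$. If $K\ne0$, then $k\ge1$, $H<0$ and
$c_a=\frac{n+1}{m_a+1}H$ for $1\le a\le r$.
\end{lem}

\begin{proof}
Let $a\ge1$. The parallel tensor $C$ is annihilated by the curvature
operators, so by \eqref{eqn:2.6} it is invariant under ${\rm SO}(V_a)$. As
$m_a\ge2$, each $X\in V_a$ can be rotated to $-X$. Hence $C(X,X,X)=0$ on
$V_a$, that is, $K^a=0$.

If $K_Y=0$ for all $Y\in V_0$, then every $\eta_a$ vanishes by
\eqref{eqn:3.2}, and so $K=0$ by \eqref{eqn:3.2} and \eqref{eqn:3.3}.
Therefore $K\ne0$ forces $k\ge1$ and, by \eqref{eqn:3.6}, $H<0$.

Finally, $\kappa_a=0$ by \eqref{eqn:3.5}. For a unit vector $X\in V_a$,
\eqref{eqn:3.2} and \eqref{eqn:3.3} then give
$|K_X|^2=2|\eta_a|^2=2(H-c_a)$. So \eqref{eqn:2.3} reads
$(m_a-1)c_a=(n-1)H+2(H-c_a)$, which is the stated value of $c_a$.
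\end{proof}

\section{Proofs of the Theorems and the Corollary}\label{sect:4}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
By Lemma \ref{lm:3.3}, $K$ vanishes everywhere or nowhere.

Suppose that $K=0$. Then $h$ has constant curvature $H$ by \eqref{eqn:2.2}.
If $H=0$, then $\xi$ is constant, and in Euclidean coordinates for $h$
equation \eqref{eqn:2.1} reads $\partial_i\partial_jx=\delta_{ij}\xi$. So $x$
parametrizes a paraboloid. If $H\ne0$, a case that does not arise in
Theorems \ref{thm:1.1} and \ref{thm:1.2}, we quote the classical
Pick--Berwald theorem \cite{NS}: a nondegenerate hypersurface with $K=0$
lies on a hyperquadric. This gives (i).

Suppose that $K\ne0$. By Lemma \ref{lm:3.4}, it remains to prove that
$s\ge0$ and to derive \eqref{eqn:1.2}. We have $H<0$, and $\xi+Hx$ is
constant, so after a translation $\xi=-Hx$. Fix a point $p$.

\vskip 1mm
{\it Step 1: integration.} For small $Z\in T_pM$, let
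$F(t)\in{\rm GL}(n+1,\R)$ be the parallel transport of the extended
connection $\hn$ along $\gamma(t)=\exp_p(tZ)$. Lemma \ref{lm:3.3} gives
$\hn L=0$. Since $D=\hn+L$, we obtain
$F'(t)=L_{\gamma'(t)}F(t)=F(t)L_Z$, and so $F(t)=e^{tL_Z}$. The section
$x=-\xi/H$ is $\hn$-parallel, hence
\begin{equation}\label{eqn:4.1}
x(\exp_pZ)=e^{L_Z}x(p).
\end{equation}

\vskip 1mm
{\it Step 2: the operators $L_Z$ at $p$.} Extend $h$ to an inner product
$\langle\cdot,\cdot\rangle$ on $\R^{n+1}=T_pM\oplus\R\xi$ by requiring
$\xi\perp T_pM$ and $|\xi|^2=-H$. By \eqref{eqn:2.4}, every $L_Z$ is
self-adjoint. For $1\le a\le r$ put
$$
z_a=\eta_a+\xi,\qquad E_a=V_a\oplus\R z_a.
$$
For $X,X'\in V_a$ and $Y\in V_a^\perp$ we have
\begin{equation}\label{eqn:4.2}
L_XX'=h(X,X')z_a,\qquad L_Xz_a=|z_a|^2X,\qquad
L_Y|_{E_a}=h(\eta_a,Y)\,{\rm id}.
\end{equation}
Indeed, the first two formulas, and the third on $V_a$, follow from Lemmas
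\ref{lm:3.2} and \ref{lm:3.4}. Taking $|X|=1$, we then get
$L_Yz_a=L_YL_XX=L_XL_YX=h(\eta_a,Y)z_a$.

Thus each $E_a$ is invariant under all $L_Z$. These spaces are mutually
orthogonal: the $z_b$ lie in $V_0\oplus\R\xi$, and for $b\ne a$ and a unit
vector $X\in V_a$,
$$
\langle z_a,z_b\rangle=\langle L_XX,z_b\rangle=\langle X,L_Xz_b\rangle=0.
$$
The orthogonal complement of $E_1\oplus\cdots\oplus E_r$ is therefore an
invariant subspace of dimension $n+1-\sum_a(m_a+1)=k+1-r=s$. In particular
$s\ge0$. The curvature operators vanish on this subspace by \eqref{eqn:2.6},
so the $L_Z$ commute there by \eqref{eqn:2.5}. Being self-adjoint, they
split it into common eigenlines $E_a=\R z_a$, $r<a\le r+s$. For these
indices we put $V_a=0$ and $m_a=0$.

\vskip 1mm
{\it Step 3: the equation.} For $1\le a\le r+s$, define a quadratic form on
$E_a$ by
$$
Q_a(tz_a+X)=|tz_a|^2-|X|^2,\qquad X\in V_a.
$$
By Step 2, $L_Z|_{E_a}=\lambda_a(Z)\,{\rm id}+B_a(Z)$, where $\lambda_a(Z)$
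is a scalar and $B_a(Z)$ is a self-adjoint operator that maps each of $V_a$
and $\R z_a$ into the other. Such an operator is trace-free, and is skew
with respect to $Q_a$. Consequently
$$
Q_a\circ e^{L_Z}=e^{2\lambda_a(Z)}Q_a\ \text{ on }E_a,\qquad
\sum_{a=1}^{r+s}(m_a+1)\lambda_a(Z)=\tr L_Z=0.
$$
Write $u_a$ for the $E_a$-component of $u\in\R^{n+1}$. The polynomial
$$
P(u)=\prod_{a=1}^{r+s}Q_a(u_a)^{m_a+1}
$$
is then invariant under every $e^{L_Z}$. By \eqref{eqn:4.1}, $P\circ x$ is
constant near $p$.

This constant is positive. Indeed, $x(p)_a$ is a multiple of $z_a$, since
$\xi\perp V_a$. It is nonzero, since otherwise \eqref{eqn:4.1} would put a
neighbourhood of $p$ into a hyperplane. Choose coordinates in each $E_a$
that bring $Q_a$ to standard form, and rescale so that the constant is $1$.
Then $x$ immerses a neighbourhood of $p$ into the smooth hypersurface
\eqref{eqn:1.2}, and hence onto an open part of it.
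\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}]
Apply Theorem \ref{thm:1.3}, collecting the flat factors into $\R^k$. A plane
spanned by vectors from two different factors has curvature zero. So in case
(i) we have $H=0$, the metric is flat, and $x$ is a paraboloid.

In case (ii) we have $k\ge1$, so at least one of the two factors is flat. If
both are flat, then $r=0$ and \eqref{eqn:1.2} is $(x_1\cdots x_{n+1})^2=1$.
This becomes $x_1\cdots x_{n+1}=1$ after changing the sign of a coordinate if
necessary. If exactly one is flat, then $r=1$, $s=k$, and the other factor
has negative curvature. Now \eqref{eqn:1.2} is the equation in Theorem
\ref{thm:1.1}(ii) when $k=n_1$, and the equation in Theorem \ref{thm:1.2}
when $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.1}]
If the curvature is nonzero, then $k=0$ and only case (i) of Theorem
\ref{thm:1.3} can occur. If it is zero, then $r=0$, and case (ii) gives
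$x_1\cdots x_{n+1}=1$ as above.
\end{proof}

\end{document}
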